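# Stable SUSY Breaking in Non-Abelian Monopole Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that 3d $\mathcal N=2$ monopole quivers can break supersymmetry in a ground state that is both stable and calculable. We consider linear and circular quivers of any length, with unitary nodes of any rank, massive flavors and weak monopole couplings. We determine which have a supersymmetric vacuum, which run away and which break supersymmetry stably. For chains ending on two $U(1)_{1/2}$ nodes the ground state becomes weakly coupled at large rank. We show that it is unique up to symmetries, find its massless spectrum, and compute its energy in closed form in a 't Hooft limit. These chains arise in $U(N_c)_k$ SQCD without superpotential, for all $1\le |k|\le N_f<N_c-|k|$. There the small couplings are generated by instantons, and the exponent of the vacuum energy is fixed by the negative rank of the would-be Seiberg dual.

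## 1 Introduction

Index computations, branes and dualities indicate that many 3d gauge theories break supersymmetry [1–4]. They do not give the location, energy or spectrum of the vacuum. Controlled vacua have been found in 3d Wess–Zumino (WZ) models [5, 6]. In the gauge theory of [5] they are metastable, and control is lost in the limit where they are expected to become stable.

Amariti [7] proposed to look for supersymmetry breaking in monopole quivers [8], whose nodes interact through Affleck–Harvey–Witten (AHW) superpotentials [9]. He mapped six abelian quivers, with at most four nodes, to WZ models. The vacua analyzed there are metastable and need hierarchies of couplings imposed by hand. Non-abelian nodes, longer quivers and a UV completion that generates the hierarchies were left as open problems.

A second line of work lets instantons act on a compact Coulomb branch. Tong [10] found $SU(N)$ theories in which they push the vacuum to the boundary of the branch, so that supersymmetry is broken unless the Kähler potential is singular. Intriligator and Seiberg [11] described a stable vacuum of small energy at the end of such a branch, in $SU(2)_{1/2}$ with one doublet. A related $\mathcal N=1$ mechanism appears in [2]. In [10, 11] the vacuum lies where charged fields become light, and the Kähler potential cannot be computed there.

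In this paper we apply the mechanism of [10, 11] to monopole quivers and solve the three problems of [7] for a large class of theories. The new results are the following.

* We give a criterion for stable supersymmetry breaking, valid for any number of nodes and any ranks. It classifies the linear and circular quivers with massive flavors.
* For long chains we show that the vacuum is *not* at the boundary of the Coulomb branch. As the rank grows it moves into the weakly coupled region, where we solve for it.
* We realize these chains in Chern–Simons (CS) SQCD with a Coulomb branch of length $L\gg g^2$, and find
$$
\log\frac{V_{\min}}{g^6}=-\frac{4\pi L}{(N_c-N_f-|k|+1)\,g^2}+O\!\left(\log\frac{L}{g^2}\right). \tag{1.1}
$$

The essential step is to use the metric of the Coulomb branch in place of the canonical metric of the mirror WZ model. The instanton runaway then meets a rising potential, as in the 4d models of [12].

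Section 2 collects the field theory facts that we take as input. Section 3 derives the criterion and applies it to three families of models. Section 4 discusses what remains open. Appendices A and B contain the analysis of the large rank vacuum.

## 2 Review

### 2.1 Bulk nodes

Consider a $U(1)$ vector multiplet with $\mathcal L=-F_{\mu\nu}^2/4e^2-(\partial\sigma)^2/2e^2$. Where the effective CS and Fayet–Iliopoulos (FI) terms vanish, it is dual to a chiral field $z=x+i\gamma$, with $\gamma\simeq\gamma+2\pi$ and
$$
\mathcal L=-G\,|\partial z|^2,\qquad G=\frac{e_{\rm eff}^2}{8\pi^2},\qquad dx=\frac{2\pi\,d\sigma}{e_{\rm eff}^2}. \tag{2.1}
$$
A superpotential gives the potential $V=|\partial_zW|^2/G$.

A *bulk node* is a $U(n)_0$ theory with coupling $g$ and any number of flavors, possibly none. The flavors have an invertible complex mass matrix, and there are no real masses or FI terms.

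We use the following facts [9, 13, 14]. When the eigenvalues $\sigma_1<\dots<\sigma_n$ have separations $\Delta\sigma\gg g^2$, the light fields are $Z_i=e^{z_i}\in\mathbb C^*$. The superpotential and the basic monopole operators are
$$
W=\sum_{i=1}^{n-1}\lambda_i\frac{Z_i}{Z_{i+1}},\qquad T\propto Z_n,\qquad \widetilde T\propto \frac1{Z_1}. \tag{2.2}
$$
For $n\ge2$ the node has no supersymmetric vacuum.

Without flavors, the $i$-th term has size $g^4e^{-2\pi(\sigma_{i+1}-\sigma_i)/g^2}$, up to powers of $\Delta\sigma/g^2$. The metric is $G_{ij}=g^2\delta_{ij}/8\pi^2$, with relative corrections $O(g^2/\Delta\sigma)$. Massive flavors rescale the constants in (2.2) and deform each cylinder smoothly. In all cases $G_{ij}$ lies between two positive multiples of $\delta_{ij}$.

### 2.2 Caps

A *cap* is a $U(1)_{\pm1/2}$ node with coupling $e$ and one chiral field of charge $\pm1$. Its Coulomb branch is a smooth cigar, parameterized by the monopole operator $A\in\mathbb C$, and the theory at the tip is mirror to a free chiral field [15, 10]. Set $x=\log|A|$ and $G_\infty=e^2/8\pi^2$. The tip is strongly coupled, but we need only three properties of $G(x)$.

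**(C1)** $G=|A|^2K(|A|^2)$, with $K$ smooth and positive. This is the smoothness of the cigar.

**(C2)** $G<G_\infty$ everywhere. This is the Källén–Lehmann bound $Z_3<1$. The parity-even spectral density of the field strength is non-negative. Its total weight is fixed to $e^2$ by the canonical commutator of the electric and magnetic fields, which the CS term does not change. The photon pole has weight $e_{\rm eff}^2$, and it could saturate the sum rule only if the field strength were a free field.

**(C3)** At large $x$,
$$
\frac{G_\infty}{G}=1+\frac1{4x}+O\!\left(\frac{\log x}{x^2}\right). \tag{2.3}
$$
This follows from (2.1) and the one-loop result $1/e_{\rm eff}^2=1/e^2+1/(8\pi|\sigma|)$. The loop expansion parameter is therefore $1/x$. Differentiating the expansion gives $G'\simeq G_\infty/4x^2$ and $G''\simeq-G_\infty/2x^3$. In particular $G''<0$ for all $x$ above some $x_*$.

### 2.3 Monopole quivers at weak coupling

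We allow AHW arrows $T_I\widetilde T_J$ between bulk nodes, and deformations $T^p$ or $\widetilde T^p$. Each cap is attached to a bulk node by one arrow, $AT$ or $A\widetilde T$. We call the coefficients of all these terms the *external couplings*.

Let $N\geq1$ be the total rank of the bulk nodes. Including the terms (2.2), the superpotential is
$$
W=\sum_a w_a,\qquad w_a=\begin{cases}A_a\,y_a&\text{for a term with a cap,}\\ y_a&\text{otherwise,}\end{cases}\qquad y_a=\lambda_a\,e^{\beta_a\cdot z}, \tag{2.4}
$$
with $\beta_a\in\mathbb Z^N$ and $\lambda_a\neq0$.

We take the external couplings small, at fixed gauge couplings and quark masses. When they vanish the nodes decouple, and the states of arbitrarily low energy density are those of sections 2.1 and 2.2. To leading order the potential for these states is
$$
V=\sum_{\rm caps}\frac{|y_a|^2}{K(|A_a|^2)}+G^{ij}\Big(\sum_a\beta_{ai}w_a\Big)\Big(\sum_b\beta_{bj}\bar w_b\Big). \tag{2.5}
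$$
It is reliable until $V$ reaches the strong coupling or quark mass scales. We call a vacuum *stable* if it is the global minimum of (2.5) and lies far below those scales.

## 3 Stable supersymmetry breaking from monopole quivers

### 3.1 A general criterion

We write $X\asymp Y$ if $X/Y$ lies between two positive constants that are independent of the fields and of the external couplings.

**Result 1.** *Suppose that the $\beta_a$ of the terms without caps are linearly independent. Let $P\subset\mathbb R^N$ be the convex hull of all the $\beta_a$.*

1. *If $0\notin P$, then $V>0$ and $\inf V=0$, so the theory runs away.*
2. *If $0\in P$, then $\inf V>0$.*
3. *If $0$ is in the interior of $P$, there is a stable non-supersymmetric vacuum. If in addition there are $N+1$ terms, with $\sum_an_a\beta_a=0$ and $n_a>0$, then*
$$
V_{\min}\asymp|\eta|^{2/h},\qquad |\eta|=\prod_a|\lambda_a|^{n_a},\qquad h=\sum_an_a. \tag{3.1}
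$$

*Proof.* By (C1) and (C3), $1/K\asymp1+|A|^2$. The quadratic form $\sum_{\rm caps}|w_a|^2+|\sum_a\beta_aw_a|^2$ is positive definite, by the independence assumption. Therefore
$$
V\asymp\sum_a|y_a|^2+\sum_{\rm caps}|A_ay_a|^2. \tag{3.2}
$$
Small $V$ thus forces every term of (2.2) to be small. This means large eigenvalue separations, as required for (2.5).

If $0\notin P$, there is a vector $v$ with $\beta_a\cdot v<0$ for all $a$. Moving ${\rm Re}\,z$ along $v$ at $A_a=0$ sends $V$ to zero.

If $0\in P$, there is a non-trivial relation $\sum n_a\beta_a=0$ with $n_a\ge0$. Then $\prod|y_a|^{n_a}=|\eta|$ at every point, so $\max_a|y_a|\ge|\eta|^{1/h}$. This proves the second claim and the lower bound in (3.1).

If $0$ is an interior point, then $\max_a\beta_a\cdot v\ge c|v|$ for some $c>0$ and all $v$. A bound on $V$ then bounds ${\rm Re}\,z$. This bounds each $|y_a|$ from below, and hence each $|A_a|$ from above. The sublevel sets of $V$ are compact, so the minimum is attained. It tends to zero with the external couplings, as one sees by evaluating $V$ at any fixed point where the terms (2.2) are small.

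Finally, with $N+1$ terms the product relation is the only constraint on the $|y_a|$. The point $A_a=0$, $|y_a|=|\eta|^{1/h}$ gives the upper bound in (3.1). ∎

The criterion covers every quiver whose arrows form a tree and which has no deformations $T^p$ or $\widetilde T^p$. There the $n_a$ define a non-negative flow conserved at each $Z_i$. So $0\in P$ exactly when an oriented path joins two caps.

### 3.2 Model A: Linear and circular quivers

Join bulk nodes of arbitrary ranks in a line by $\sum_IT_I\widetilde T_{I+1}$. Each end is left open, deformed by the $p$-th power of its free monopole, or attached to a cap. For a cap we set $p=1$. Numbering the $Z_i$ along the line, the exponents are
$$
\beta_0=-p_L\mathbf e_1,\qquad \beta_i=\mathbf e_i-\mathbf e_{i+1}\quad(1\le i<N),\qquad \beta_N=p_R\mathbf e_N. \tag{3.3}
$$
Their only relation has $n_0=1/p_L$, $n_i=1$, $n_N=1/p_R$. There are three cases.

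* An open end removes $\beta_0$ or $\beta_N$. The remaining exponents are independent, so $0\notin P$.
* With no open end and no cap, the F-terms are $p_Lw_0=w_1=\dots=p_Rw_N$. They can be solved, since the single relation among the $w_a$ only fixes their common value. The same holds for a circle of bulk nodes, where the F-terms make all the $w_a$ equal.
* With no open end and at least one cap, part 3 of Result 1 applies.

For $W\neq0$ the classification is therefore:

| Quiver | Vacuum |
|---|---|
| Linear, with an open end | Runaway |
| Circular, or linear with both ends deformed | Supersymmetric |
| Linear, with a cap and no open end | Stable breaking, $h=N-1+\frac1{p_L}+\frac1{p_R}$ |

Models I and V of [7] are $N=1$ cases of the last row, taken here at weak external coupling.

Model I shows why the metric matters. Dropping coefficients, its mirror superpotential is $X(m-T\widetilde T)+T^2+A\widetilde T$. When all F-terms except that of $A$ vanish, $\partial_AW=m/T$. With a canonical metric this gives a runaway $T\to\infty$. On the cigar the energy is instead $|A\partial_AW|^2/G$, and $A\partial_AW=2T^2$ grows along the same path.

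### 3.3 Model B: Two caps and large rank

We now take a linear quiver with two caps $A$ and $B$ of coupling $e$, and bulk nodes without flavors. Let $r_i=g_i^2/e^2$, where $g_i$ is the coupling of the node containing $Z_i$. The terms are
$$
w_0=\lambda_0\frac{A}{Z_1},\qquad w_i=\lambda_i\frac{Z_i}{Z_{i+1}},\qquad w_N=\lambda_NZ_NB,\qquad \prod_{a=0}^Nw_a=\eta AB, \tag{3.4}
$$
and $h=N+1$. There is a symmetry $U(1)_R$, under which each $w_a$ has charge two. There is also a topological symmetry $U(1)_J$, which rotates $A$, $Z_i$ and $1/B$ by a common phase.

As $\eta\to0$ at fixed $N$, all separations diverge and the bulk metric becomes constant. In units where $G_\infty=1$,
$$
V=\frac{|w_0|^2}{G(x_L)}+\sum_{i=1}^N\frac{|w_i-w_{i-1}|^2}{r_i}+\frac{|w_N|^2}{G(x_R)}, \tag{3.5}
$$
with $x_L=\log|A|$ and $x_R=\log|B|$. We always take this limit before taking $N$ large.

**Result 2.** *Suppose that $r_i\le r_{\max}$ for all $i$.*

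1. *For $N\ge2$ the ground state has $AB\ne0$, and it breaks both $U(1)_R$ and $U(1)_J$.*
2. *As $N\to\infty$ at fixed $r_{\max}$, the ground state has $x_L,x_R\to\infty$. Every node is then weakly coupled.*
3. *For $N$ above some $N_0(r_{\max})$, the ground states form one orbit of $U(1)_R\times U(1)_J$. The only massless fields are two Goldstone bosons and one Dirac goldstino.*

The proof is in appendix A. It uses only (C1)–(C3), so it does not depend on the unknown shape of the tip.

Unlike the WZ models of [5–7], this vacuum has no pseudomodulus. The nonzero masses of the fields in (3.5) scale as $|\eta|^{1/h}$. Their loops are suppressed by the ratio of these masses to the squared gauge couplings, which vanishes with $\eta$.

The vacuum can be found explicitly for the quiver $U(1)_{1/2}\times U(N)_0\times U(1)_{1/2}$ at fixed 't Hooft coupling $\tau=g^2N/e^2$. Let $b>0$ be the unique solution of
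$$
\tau=2\sqrt\pi\;b\,e^{b^2}\,{\rm erf}\,b. \tag{3.6}
$$
Appendix B shows that
$$
V_{\min}=\frac{8\pi^2}{e^2}\,\frac{2\pi\,({\rm erf}\,b)^2}{\tau}\,\exp\!\Big(1-\frac{4b^2}{\tau}\Big)\,|\eta|^{\frac2{N+1}}\,\Big(1+O(N^{-1/2})\Big), \tag{3.7}
$$
$$
x_L=x_R=\frac b2\sqrt{\frac N\tau}\,\big(1+o(1)\big). \tag{3.8}
$$
The loop expansion at the caps is thus an expansion in $N^{-1/2}$. A change in the normalization of $A$ and $B$ affects (3.7) only at relative order $1/N$.

### 3.4 Model C: Chern–Simons SQCD

So far $\eta$ was small by assumption. We now generate it dynamically. Consider $U(N_c)_k$ SQCD with $N_f$ flavors, Yang–Mills coupling $g$ and $W=0$, in the range
$$
1\le|k|\le N_f,\qquad N\equiv N_c-N_f-|k|\ge1. \tag{3.9}
$$
The integer $N$ is minus the rank of the dual group of [4]. By parity we may take $k<0$.

**Real masses.** Give $Q_f$ the real mass $\sigma-\mu_f$ and $\widetilde Q_f$ the real mass $\tilde\mu_f-\sigma$. Semiclassically a squark can condense only where its mass vanishes, and the D-term equation is [11]
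$$
2\pi\big(QQ^\dagger-\widetilde Q^\dagger\widetilde Q\big)=F(\sigma),\qquad F(\sigma)=\zeta+k\sigma+\tfrac12\sum_f|\sigma-\mu_f|-\tfrac12\sum_f|\sigma-\tilde\mu_f|. \tag{3.10}
$$
Place the $2N_f$ points $\mu_f,\tilde\mu_f$ at mutual distances of order $L\gg g^2$, in this order from left to right:

* $N_f-|k|$ of the $\tilde\mu_f$;
* all the $\mu_f$, with the last at $\sigma=0$;
* the remaining $|k|$ of the $\tilde\mu_f$, with the first at $\sigma=L$.

The slope of $F$ is the effective CS level. It falls from $-|k|$ to $-N_f$, rises to $0$, and falls again to $-|k|$. So it vanishes on $(0,L)$ and is negative elsewhere.

Choose $\zeta$ so that $F=0$ on $[0,L]$. This condition is radiatively stable, because $F$ is one-loop exact [11]. Then $F>0$ for $\sigma<0$ and $F<0$ for $\sigma>L$.

**Semiclassical vacua.** By (3.10), each eigenvalue of $\sigma$ lies either in $[0,L]$ or at a Higgs point. The Higgs points are the $N_f-1$ values $\mu_f<0$ and the $|k|-1$ values $\tilde\mu_f>L$.

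Each Higgs point holds at most one eigenvalue, because only one squark can condense there and the left side of (3.10) has rank one. Such an eigenvalue is gapped and weakly coupled. If $j$ Higgs points are empty, the interval contains
$$
N_c-(N_f+|k|-2)+j=N+2+j
$$
eigenvalues.

**Strongly coupled regions.** Suppose that $n\ge2$ eigenvalues in the interval come within a distance $O(g^2)$ of each other. Their dynamics is that of pure $U(n)_0$, or, near an end, of $U(n)_{-1/2}$ with one fundamental or antifundamental.

The first theory has no supersymmetric vacuum. The second is a real mass deformation of $U(n)_0$ with one flavor. That theory has no vacuum for $n>2$, and obeys $MT\widetilde T=1$ for $n=2$ [13]. The real mass requires the meson $M$ to vanish, so no vacuum survives.

Both cluster theories have $g^2$ as their only scale. These regions therefore have energy density of order $g^6$, and they cannot compete with the exponentially small energy found below.

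**The quiver.** Take $j=0$ and well separated eigenvalues $\sigma_0<\dots<\sigma_{N+1}$ in $[0,L]$. Only $\sigma_0$ can approach $0$, where one chiral field becomes massless and the level jumps from $-1$ to $0$. Its $U(1)$ is therefore a cap. The same holds for $\sigma_{N+1}$ at $L$. The other $N$ eigenvalues are pure $U(1)_0$ nodes.

No quark mass changes sign between adjacent eigenvalues. The corresponding monopole-instantons thus have no quark zero modes, and each generates an AHW term [13, 14]. We obtain Model B with $r_i=1$. The heavy fields correct its metric by a relative amount $O(g^2/L)$ near the minimum, and they rescale $A$ and $B$ by at most powers of $L/g^2$.

To find $\eta$, evaluate the product in (3.4) with $\sigma_0$ and $L-\sigma_{N+1}$ equal to a fixed large multiple of $g^2$. The instanton actions add up to $2\pi(\sigma_{N+1}-\sigma_0)/g^2$, so
$$
\log\frac{|\eta|}{g^{4(N+1)}}=-\frac{2\pi L}{g^2}+O\!\left(\log\frac L{g^2}\right). \tag{3.11}
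$$
Equation (3.1) now gives (1.1). For $j>0$ the denominator $N+1$ in (1.1) becomes $N+1+j$, and the energy is exponentially larger. The ground state therefore has $j=0$.

**Result 3.** *In the range (3.9), with the real parameters above and $L/g^2$ large, SQCD has a stable non-supersymmetric ground state with energy (1.1). Result 2 applies to it, with $N=N_c-N_f-|k|$ and $r_{\max}=1$.*

The simplest case needs no tuning. Take $U(N_c)_{-1}$ with $N_c\ge3$ and one flavor of axial mass $m\gg g^2$. Charge conjugation sets $\zeta=0$, and
$$
F=-\sigma+\tfrac12|\sigma+m|-\tfrac12|\sigma-m|
$$
vanishes on $[-m,m]$. Up to powers of $m/g^2$,
$$
V_{\min}\sim g^6\exp\Big(-\frac{8\pi m}{(N_c-1)\,g^2}\Big). \tag{3.12}
$$

## 4 Conclusions

We have shown that supersymmetry breaking in monopole quivers extends to any number of nodes and any ranks, and that it occurs in the ground state. The $U(1)_{1/2}$ nodes provide the stability: their tips prevent the F-terms from vanishing, and their cylindrical ends remove the runaway. At large rank the vacuum is weakly coupled. In SQCD the quiver and its small couplings both come from the gauge dynamics.

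The derivations rest on the standard field theory inputs stated in sections 2 and 3.4, and they have two limitations.

First, at small $N$ the coefficient in (3.1) depends on the metric near the tip. So does the threshold $N_0$, which we have not computed.

Second, we have not treated bulk nodes with massless flavors, or the quartic and singlet couplings of Models II–IV and VI of [7]. We have also left out SQCD with $k=0$ or $|k|>N_f$.

It would be interesting to follow the vacuum (3.12) to $m\sim g^2$, and to learn whether the broken symmetries are restored at a non-supersymmetric critical point.

## A The vacuum of Model B

We study a global minimum of (3.5), which exists by Result 1. We keep $G_\infty=1$.

### A.1 The tips are not stationary

For $N\ge2$, the term $w_1$ contains no cap and never vanishes. At fixed $Z_i$ and $B$, the part of $V$ that depends on $A$ is
$$
\frac{|y_0|^2}{K(|A|^2)}+\frac{|w_1-Ay_0|^2}{r_1}={\rm const}-\frac2{r_1}{\rm Re}(\bar w_1y_0A)+O(|A|^2).
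$$
So $A=0$ is not stationary, and the same holds for $B=0$. All the $w_a$ are then nonzero, which breaks every R-symmetry. The $Z_i$ break $U(1)_J$. This proves part 1 of Result 2.

### A.2 Removing the constraint

The phases $\theta_a$ of the $w_a$ can be varied independently. They enter $V$ only through
$$
\sum_{i=1}^N\frac{2|w_iw_{i-1}|}{r_i}\big(1-\cos(\theta_i-\theta_{i-1})\big). \tag{A.1}
$$
At the minimum they are all equal, and their $N$ differences are massive. The other two phases of the $N+2$ fields parameterize the symmetry orbit.

The moduli obey $\sum_a\log|w_a|=\log|\eta|+x_L+x_R$. To remove this constraint, define for arbitrary $u_a>0$
$$
S=\frac{u_0^2}{G(x_L)}+\sum_{i=1}^N\frac{(u_i-u_{i-1})^2}{r_i}+\frac{u_N^2}{G(x_R)}-2\sum_{a=0}^N\log u_a+2x_L+2x_R. \tag{A.2}
$$
At given $x_L,x_R$, each $u$ is uniquely of the form $u_a=t|w_a|$, with $t>0$ and $|w_a|$ obeying the constraint. Then
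$$
S=t^2V-2h\log t-2\log|\eta|.
$$
This is strictly convex in $t$, with its minimum at $t^2=h/V$. Hence the minima of $S$ and $V$ correspond, one is non-degenerate exactly when the other is, and
$$
V_{\min}=h\,|\eta|^{2/h}\exp\big(S_{\min}/h-1\big). \tag{A.3}
$$

Define
$$
I_0=\frac{u_0}{G(x_L)},\qquad I_i=\frac{u_i-u_{i-1}}{r_i},\qquad I_{N+1}=-\frac{u_N}{G(x_R)}.
$$
The stationarity conditions of $S$ are
$$
I_a-I_{a+1}=\frac1{u_a}\quad(0\le a\le N),\qquad I_0^2\,G'(x_L)=I_{N+1}^2\,G'(x_R)=2. \tag{A.4}
$$

### A.3 The caps are driven to weak coupling

**Step 1.** There is a constant $c$, depending only on the function $G$, such that
$$
I_1\le1+c\,u_0,\qquad -I_N\le1+c\,u_N. \tag{A.5}
$$
Indeed, (A.4) and $u_0=GI_0$ give
$$
I_1=\sqrt{\frac2{G'}}\,\Big(1-\frac{G'}{2G}\Big)\Big|_{x_L}.
$$
Near the tip, (C1) shows that the first factor is $O(1/|A|)$ and the second is $O(|A|^2)$. So $I_1\le1$ whenever $x_L$ is below some $x_-$. For $x_L\ge x_-$ the function $G$ has a positive lower bound $1/c$, and $I_1<I_0\le cu_0$. The other end is identical.

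**Step 2.** Both $u_0$ and $u_N$ diverge as $N\to\infty$.

Suppose that $u_0\le M$, and set $C=1+cM$. The $I_i$ decrease with $i$, so $u_i\le M+i\,r_{\max}C$. By (A.4),
$$
I_{i+1}\le C-\sum_{l=1}^i\frac1{M+l\,r_{\max}C}.
$$
The series diverges. So the right side is negative for $i\ge i_0$, with $i_0$ independent of $N$. The $u_i$ decrease beyond $i_0$, and therefore
$$
u_i\le M'\equiv M+i_0\,r_{\max}C\qquad\text{for all } i.
$$
Using (A.4) and (A.5) again,
$$
-1-cM'\le I_N\le C-\frac{N-1}{M'}.
$$
This bounds $N$ in terms of $M$ and $r_{\max}$. Hence $u_0\to\infty$, and by symmetry $u_N\to\infty$.

**Step 3.** At a global minimum, $x_L$ minimizes $f(x)=u_0^2/G(x)+2x$.

Fix any $x_0$. By (C2) the function $1/G-1$ is positive, and by (C1) it grows exponentially as $x\to-\infty$. So there is a $\delta>0$ with
$$
1/G(x)\ge1+\delta\,(1+|x|)\qquad\text{for all }x\le x_0.
$$
By (C3) there is an $x_1$ with $1/G(x_1)\le1+\delta/2$. For $x\le x_0$ we obtain
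$$
f(x)-f(x_1)\ge u_0^2\,\delta\,\big(\tfrac12+|x|\big)-2|x|-2x_1.
$$
Once $u_0$ is large, this is positive for all such $x$. Thus $x_L>x_0$ at large $N$, and likewise $x_R>x_0$. This proves part 2.

### A.4 Uniqueness and spectrum

For large $N$, every global minimum lies in the convex region $u_a>0$, $x_L,x_R>x_*$. There $G''<0$, and the second variation
$$
\delta^2\Big(\frac{u^2}G\Big)=\frac2G\Big(\delta u-\frac{uG'}G\,\delta x\Big)^2-\frac{u^2G''}{G^2}\,(\delta x)^2
$$
is positive definite. The other terms of (A.2) are convex, and the logarithms are strictly convex in all the $u_a$. So $S$ has a positive definite Hessian throughout the region, and its minimum is unique and non-degenerate. Together with (A.1), this gives $2N+2$ massive real scalars and two Goldstone bosons.

The fermion mass matrix is $\nabla_\alpha\partial_\beta W$. In the coordinates $(\log A,z_1,\dots,z_N,\log B)$ the connection affects only its diagonal. The matrix is then tridiagonal, with off-diagonal entries $\pm w_a\ne0$. A null vector is determined by its first component, so the kernel has dimension at most one. The condition $\partial V=0$ provides one null vector, the goldstino.

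At small nonzero $\eta$, the bulk metric has smooth corrections of relative size $O(1/\log|\eta|^{-1})$, which preserve the symmetries. By (3.2), the minima stay in a fixed compact set of the variables $A$, $B$ and $y_a/|\eta|^{1/h}$. The unique non-degenerate orbit therefore persists, and the massive modes stay massive. This proves part 3.

## B The vacuum energy of Model B

### B.1 The continuum limit

Set $r_i=\tau/N$ and $u_a=\sqrt N\,v_a$. Then
$$
S+h\log N=N E_N(v)+\sum_{\rm ends}\Big[u^2\Big(\frac1{G(x)}-1\Big)+2x\Big], \tag{B.1}
$$
$$
E_N(v)=v_0^2+v_N^2+\frac N\tau\sum_{i=1}^N(v_i-v_{i-1})^2-\frac2N\sum_{a=0}^N\log v_a.
$$
The continuum version of $E_N$, for positive functions on $[0,1]$, is
$$
E[U]=q[U]-2\int_0^1\log U\,dt,\qquad q[U]=U(0)^2+U(1)^2+\frac1\tau\int_0^1U'^2\,dt.
$$
Below we find a smooth positive stationary point $\bar U$. Since $q$ is quadratic and $-\log$ is convex,
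$$
E[U]\ge E[\bar U]+q[U-\bar U]. \tag{B.2}
$$

For an upper bound on (B.1), take $v_a=\bar U(a/N)$ and $x_L=x_R=\sqrt N$. By (C3) this gives $NE[\bar U]+O(\sqrt N)$.

For a lower bound, note that the end terms in (B.1) are positive at the minimum, by (C2) and appendix A.3. Let $U_v$ be the piecewise linear interpolation of $v$. Concavity of the logarithm on each segment, together with $\log v\le v^2$ at the two ends, gives
$$
E_N(v)\ge\Big(1-\frac1N\Big)q[U_v]-2\int_0^1\log U_v\,dt=E\Big[\sqrt{1-\tfrac1N}\;U_v\Big]+\log\Big(1-\frac1N\Big).
$$
Combining the two bounds with (B.2), we find
$$
S_{\min}+h\log N=NE[\bar U]+O(\sqrt N),\qquad v_0\to\bar U(0). \tag{B.3}
$$
Stationarity under rescaling of $\bar U$ implies $q[\bar U]=1$. Equation (A.3) becomes
$$
V_{\min}=|\eta|^{2/h}\exp\Big(-2\int_0^1\log\bar U\,dt\Big)\Big(1+O(N^{-1/2})\Big). \tag{B.4}
$$

### B.2 The solution

The Euler–Lagrange equation and boundary conditions are
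$$
\bar U''=-\frac\tau{\bar U},\qquad \bar U'(0)=\tau\bar U(0),\qquad \bar U'(1)=-\tau\bar U(1).
$$
The first integral is $\bar U'^2=2\tau\log(U_*/\bar U)$. It is solved parametrically by
$$
\bar U=U_*e^{-s^2},\qquad \bar U'=-\sqrt{2\tau}\,s,\qquad dt=\sqrt{2/\tau}\;U_*e^{-s^2}ds,\qquad -b\le s\le b.
$$
The condition $\int dt=1$ and the boundary conditions give
$$
U_*=\frac{\sqrt{\tau/2\pi}}{{\rm erf}\,b},\qquad \sqrt{2\tau}\,b=\tau\,U_*e^{-b^2}.
$$
Together they imply (3.6) and $\bar U(0)^2=2b^2/\tau$. An integration by parts gives
$$
\int_0^1s^2\,dt=\frac12-\frac{b\,e^{-b^2}}{\sqrt\pi\,{\rm erf}\,b}=\frac12-\frac{2b^2}\tau .
$$
The exponential in (B.4) therefore equals $U_*^{-2}\exp(1-4b^2/\tau)$. Restoring the factor $1/G_\infty=8\pi^2/e^2$ gives (3.7).

By (C3), the last condition in (A.4) becomes $x_L^2\simeq u_0^2/8$. Since $u_0^2\simeq2Nb^2/\tau$, this gives (3.8). The equality $x_L=x_R$ follows from uniqueness and the reflection symmetry of $S$.

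As a check, take $\tau\to0$. Then $\tau\simeq4b^2$, and the exponential in (B.4) tends to $2$. This agrees with (3.5), where $r_i\to0$ forces all the $w_a$ to be equal and leaves only the two end terms.
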